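\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\PD}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
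\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\title[Recoverable perturbations of polyharmonic systems]{The sharp order of recoverable perturbations\\ of polyharmonic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boundary measurements are known to determine various perturbations of $\Delta^m$ of order at most $m$, while the linearized problem is injective up to order $2m-2$. We show that for systems the true limit is $m$. For $m\ge2$ and in dimensions $n\ge3$, the Cauchy data determine every smooth matrix perturbation of order at most $m$. For systems of $35$ or more equations there is a smooth, arbitrarily small perturbation of order $m+1$ in whose presence not even the potential is determined. More generally, uniqueness holds under the Levi condition of hyperbolic theory, once the gauge is fixed, and it fails as soon as any one of the $m$ inequalities in that condition is relaxed by one.
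\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary. We consider the operator
\begin{equation}\label{operator}
\Lc=\Delta^m+Q(x,\PD),\qquad Q(x,\PD)=\sum_{|\alpha|\le k}A_\alpha(x)\PD^\alpha,\qquad A_\alpha\in C^\infty(\overline\Omega;\Cb^{N\times N}),
\end{equation}
acting on $\Cb^N$-valued functions. Its set of Cauchy data is
\[
\Cc(\Lc)=\big\{(u,\PD_\nu u,\dots,\PD_\nu^{2m-1}u)|_{\PD\Omega}\,:\,u\in H^{2m}(\Omega;\Cb^N),\ \Lc u=0\big\}.
\]
When the Navier or the Dirichlet problem for $\Lc$ is uniquely solvable, this set carries the same information as the corresponding Dirichlet to Neumann map. The question is how large the order $k$ can be if $\Cc(\Lc)$ is to determine $Q$.

For $N=1$, Bhattacharyya, Krishnan and Sahoo \cite{BKS} reached $k=m$, with partial data, assuming that the tensor of rank $m$ is partially isotropic. Sahoo and Salo \cite{SS} proved that the linearization at $Q=0$ is injective for $k=2m-2$, and their theorem applies entry by entry to systems. They attribute the restriction $k\le m$ in the nonlinear problem to the loss of derivatives in iterated Carleman estimates. Our main result is that, for systems, this restriction cannot be removed by any method.

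\begin{theorem}\label{main}
Let $n\ge3$ and $m\ge2$.
\begin{enumerate}
\item[(a)] For every $N\ge1$, two perturbations of order at most $m$ with the same Cauchy data are equal.
\item[(b)] For every $N\ge35$, there are two different perturbations of order $m+1$ with the same Cauchy data. Their coefficients are real and compactly supported in $\Omega$, and they differ only in the term of order zero.
\end{enumerate}
\end{theorem}

Both parts follow from more precise statements. We say that $\Lc$ satisfies the \emph{Levi condition} if
\begin{equation}\label{Levi}
Q=\sum_{j=0}^{m-1}Q_j(x,\PD)\Delta^j,\qquad \ord Q_j\le m-j\quad(0\le j\le m-1).
\end{equation}
The name is taken from the theory of hyperbolic operators with characteristics of constant multiplicity \cite{Cha}. The condition admits all terms of order at most $m$, and some terms of each order up to $2m-1$. It is preserved under conjugation by a matrix function, and we fix this gauge by prescribing the terms of order $2m-1$.

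\begin{theorem}\label{uniq}
Let $n\ge3$, $m\ge1$ and $N\ge1$. Suppose that $\Lc$ and $\wt\Lc$ satisfy the Levi condition and that $\ord(\wt\Lc-\Lc)\le2m-2$. If $\Cc(\Lc)=\Cc(\wt\Lc)$, then $\Lc=\wt\Lc$.
\end{theorem}

None of the inequalities in \eqref{Levi} can be relaxed.

\begin{theorem}\label{nonuniq}
Let $n\ge2$, $m\ge1$, $N\ge35$ and $0\le J\le m-1$, and let $U$ be a ball with $\overline U\subset\Omega$. There are an operator
\[
Q=Q_\flat+Q_\sharp\Delta^J,\qquad \ord Q_\flat\le m,\qquad \ord Q_\sharp\le m-J+1,
\]
and a matrix potential $V\not\equiv0$ such that
\[
\Cc(\Delta^m+Q+\lambda V)=\Cc(\Delta^m+Q)\qquad\text{for all }\lambda\in\Cb.
\]
The potential $V$ and the coefficients of $Q_\flat,Q_\sharp$ are smooth, real and supported in $\overline U$. They can be taken arbitrarily small in $C^\infty(\overline\Omega)$.
\end{theorem}

Theorem \ref{main} follows from Theorem \ref{uniq} and the case $J=0$ of Theorem \ref{nonuniq}. We note two further consequences. First, by the identity \eqref{identity} below, $V$ is orthogonal to all products of solutions of $\Delta^m+Q$ and of its transpose. Such products are therefore not complete. For $J=0$ and $m\ge2$ this happens although the unique continuation property holds, since $m+1\le[3m/2]$ is within the range of Protter's theorem \cite{Pro}. Second, the case $m=1$ gives strongly elliptic second order systems, arbitrarily close to the Laplacian in $C^\infty$, for which the Dirichlet to Neumann map does not determine the potential when all other coefficients are known.

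The new ingredient is the construction behind Theorem \ref{nonuniq}. We find a linear map that takes every polyharmonic function $u$ to a vector function $b[u]$, supported in $\overline U$, which solves an equation $(\Delta^m+Q')b[u]=V'u$. Near the centre of $U$ this map is a symmetry of the polyharmonic equation. We switch it off by halving it across each of infinitely many thin spherical shells. In each shell, the term that violates \eqref{Levi} is used, with a small coefficient $\ve$, to generate a symmetry of very high order $D$ and of size roughly $\ve^D$. At the length scale $\ve^2$ this symmetry is large. There it absorbs all of the equation except a finite system of ordinary differential equations, and that system turns out to be controllable. The gluing of infinitely many layers follows the pattern of the counterexamples of Pli\'s and Cohen to uniqueness in the Cauchy problem; see \cite{Pli} and \cite[Section 13.6]{Hor}.

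The counterexamples are not self-adjoint, and they need several components. We do not decide whether scalar perturbations of order $m+1$ are determined. For the scalar problem, Theorem \ref{main} shows that a proof of uniqueness beyond order $m$ would have to use a property that systems lack. The number $35$ has not been optimized; its interest is that it depends on neither $m$ nor $n$. Theorem \ref{uniq} needs no isotropy of the tensor of rank $m$, but it uses the whole boundary, so it does not contain the partial data result of \cite{BKS}.

We now describe related work. The subject goes back to Calder\'on \cite{Cal} and to Sylvester and Uhlmann \cite{SU}. Krupchyk, Lassas and Uhlmann \cite{KLU1,KLU2} recovered first order perturbations of biharmonic and polyharmonic operators. Isotropic terms of higher order were treated in \cite{GK}, and tensors of rank two in \cite{BG}. After \cite{BKS}, tensor perturbations were studied with local data \cite{BK}, with rough coefficients \cite{BGF}, and in nonlinear equations \cite{BKSU}. For second order systems with the Laplacian as principal part, uniqueness is due to Eskin \cite{Esk}. Our proof of Theorem \ref{uniq} combines his idea of using holomorphic dependence on the complex direction with the order in which the coefficients are recovered in \cite{BKS,SS}. For scalar second order equations, uniqueness of a smooth metric from local data has been obtained in the recent preprints \cite{OAI,Car}. Smooth counterexamples of a different kind, in which the metric is unknown and a potential or a nonzero frequency is fixed, are given in \cite{DEHKN}.

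Section \ref{prelim} contains the preliminaries for Theorem \ref{uniq}, which is proved in Section \ref{determination}. In Section \ref{counter} we deduce Theorem \ref{nonuniq} from the existence of a single layer, and in Section \ref{layers} we construct that layer. The last two sections are independent of Sections \ref{prelim} and \ref{determination}.

\section{Preliminaries}\label{prelim}

\subsection{The weight of a differential operator}
A polynomial in $\zeta\in\Cb^n$ has a unique expansion in powers of $\zeta\cdot\zeta$ with harmonic coefficients. Hence a matrix differential operator can be written in exactly one way as
\begin{equation}\label{expansion}
A=\sum_{l,j\ge0}a_{lj}(x,\PD)\Delta^j,
\end{equation}
where $a_{lj}(x,\cdot)$ is a harmonic polynomial, homogeneous of degree $l$. The \emph{weight} of $A\ne0$ is the largest value of $l+j$ with $a_{lj}\not\equiv0$. The weight is at most $d$ if and only if $A$ is a sum of terms $a(x)\PD^\alpha\Delta^j$ with $|\alpha|+j\le d$. The formula $\Delta\circ a=a\Delta+2\nabla a\cdot\nabla+(\Delta a)$ then shows that the weight is subadditive under composition and is unchanged by passing to the formal transpose $A^t$. The Levi condition says that $Q$ has weight at most $m$ and order at most $2m-1$. It therefore passes from $\Lc$ to $\Lc^t$.

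Let $\Nc=\{\omega\in\Cb^n\setminus\{0\}:\omega\cdot\omega=0\}$. Every $\omega\in\Nc$ is a positive multiple of $e_1+\I e_2$ for some orthonormal pair $e_1,e_2$. Put $T=T_\omega=2\omega\cdot\nabla$. If $A$ has weight $d$, then
\begin{equation}\label{conj}
A_h:=h^de^{-x\cdot\omega/h}Ae^{x\cdot\omega/h}=\sum_{l+j\le d}h^{d-l-j}a_{lj}(x,\omega+h\PD)(T+h\Delta)^j.
\end{equation}
This is a polynomial in $h$. Its value at $h=0$ is
\[
A^\omega=\sum_{l+j=d}a_{lj}(x,\omega)T^j .
\]
Transposing \eqref{conj} gives $(A^t)^{-\omega}=(A^\omega)^t$.

\subsection{Construction of CGO solutions}
Let $\|u\|_{H^s_{\rm scl}}=\|\langle hD\rangle^su\|_{L^2(\R^n)}$. We use the following Carleman estimate of Salo and Tzou \cite{ST}, in the form given in \cite[Proposition 2.1]{KU}.

\begin{proposition}\label{carleman}
Let $\vp(x)=x\cdot e_1$ with $|e_1|=1$, let $\vp_\ve=\vp+\frac{h}{2\ve}\vp^2$, and let $s\in\R$. There is $C>0$ such that, for $0<h\ll\ve\ll1$ and $u\in C_c^\infty(\Omega)$,
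\[
\frac h{\sqrt\ve}\|u\|_{H^{s+2}_{\rm scl}}\le C\|e^{\vp_\ve/h}h^2\Delta e^{-\vp_\ve/h}u\|_{H^s_{\rm scl}}.
\]
\end{proposition}

It yields complex geometric optics (CGO) solutions for every operator with the Levi condition.

\begin{proposition}\label{cgo}
Let $\Lc$ satisfy the Levi condition, let $\omega=e_1+\I e_2$ with $e_1,e_2$ orthonormal, and let $a\in C^\infty(\overline\Omega;\Cb^N)$ solve $\Lc^\omega a=0$. For small $h>0$ there is a solution $u\in H^{2m}(\Omega;\Cb^N)$ of $\Lc u=0$ such that, for every operator $A$ of weight $d\le m$ with coefficients in $C^\infty(\overline\Omega)$,
\[
h^de^{-x\cdot\omega/h}Au\to A^\omega a\quad\text{in }L^2(\Omega)\text{ as }h\to0.
\]
\end{proposition}

\begin{proof}
Let $\rho=e^{\vp^2/(2\ve)}$ and $G=\rho^{-1}(T+h\Delta)\rho$. The operator $hG^t$ is the operator in Proposition \ref{carleman} conjugated by $e^{\I x\cdot e_2/h}$. Multiplication by $e^{\pm\I x\cdot e_2/h}$ is bounded on each $H^s_{\rm scl}$, uniformly in $h$. So
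\[
\|\phi\|_{H^{-s}_{\rm scl}}\le C\sqrt\ve\,\|G^t\phi\|_{H^{-s-2}_{\rm scl}},\qquad\phi\in C_c^\infty(\Omega).
\]
By duality there are linear maps $R_s:H^s_{\rm scl}\to H^{s+2}_{\rm scl}$ of norm at most $C\sqrt\ve$ with $GR_sf=f$ in $\Omega$. Put $R=R_{2m-2}\cdots R_2R_0$, and extend $f\in L^2(\Omega)$ by zero. In $\Omega$ we have $G^mRf=f$, and $G^jRf=R_{2(m-j-1)}\cdots R_0f$ for $j<m$. Also $\rho^{-1}(\omega+h\PD)\rho=\omega+h\PD+(h/\ve)\vp e_1$. Therefore
\begin{equation}\label{small}
\|\rho^{-1}(\omega+h\PD)^\alpha(T+h\Delta)^j\rho Rf\|_{L^2(\Omega)}\le C\sqrt\ve\,\|f\|_{L^2(\Omega)},\qquad j<m,\quad|\alpha|+j\le m.
\end{equation}
By \eqref{conj}, $\rho^{-1}\Lc_h\rho R=I+O(\sqrt\ve)$ on $L^2(\Omega)$. Fix $\ve$ so small that this operator has a uniformly bounded inverse. Since $\Lc_ha=O(h)$, there is $f=O(h)$ in $L^2(\Omega)$ with $\Lc_h(a+\rho Rf)=0$. Take $u=e^{x\cdot\omega/h}(a+\rho Rf)$. By \eqref{small} and $G^mRf=f$ we have $A_h\rho Rf=O(h)$, while $A_ha\to A^\omega a$.
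\end{proof}

\subsection{Solutions of transport equations}
For $\omega=e_1+\I e_2$ we use the coordinates $z=x\cdot\omega\in\Cb$ and $x''\in\{e_1,e_2\}^\perp$, in which $T=4\PD_{\bar z}$. The next result on Cauchy--Riemann systems with parameters is proved in \cite{Esk}; see also \cite{ER}.

\begin{lemma}\label{frame}
Let $\omega\in\Nc$ and let $F$ be a square matrix with entries in $C_c^\infty(\R^n)$. On every ball there is a smooth invertible matrix function $\Phi$ with $T\Phi=F\Phi$.
\end{lemma}

\begin{lemma}\label{apriori}
Let $\omega,F$ be as above, let $\Dc=T-F$, and let $B$ be a vector distribution supported in a fixed closed ball.
\begin{enumerate}
\item[(i)] If $B,\Dc B\in L^2$, then $\|B\|_{L^2}\le C\|\Dc B\|_{L^2}$. Here $C$ depends only on the ball and on upper bounds for $\|F\|_{L^\infty}$ and $|\omega|^{-1}$.
\item[(ii)] For every $s\in\R$, $\|B\|_{H^s}\le C\|\Dc B\|_{H^s}$ with $C$ independent of $B$.
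\end{enumerate}
\end{lemma}

\begin{proof}
For $\mu>0$ the operator $S=e^{\mu|x|^2}Te^{-\mu|x|^2}$ satisfies $[S^*,S]=16\mu|\omega|^2$. Hence
\[
\|e^{\mu|x|^2}TB\|_{L^2}\ge4\sqrt\mu\,|\omega|\,\|e^{\mu|x|^2}B\|_{L^2}
\]
for test functions, and by mollification for $B$ as in (i). A large $\mu$ absorbs $F$, which proves (i). For (ii), take $\Phi$ on a larger ball, so that $T(\Phi^{-1}B)=\Phi^{-1}\Dc B$. Then $\Phi^{-1}B$ is the convolution of the right side with a multiple of $z^{-1}\delta(x'')$. On the ball only a compactly supported part of this kernel contributes, and that part is a finite measure.
\end{proof}

\section{Determination of the coefficients}\label{determination}

Let $\Lc,\wt\Lc$ be as in Theorem \ref{uniq}, with the same Cauchy data. Suppose that $W=\wt\Lc-\Lc$ is not zero, and let $d\le m$ be its weight. We shall reach a contradiction.

\subsection{Integral identities}
Let $u,v\in H^{2m}(\Omega;\Cb^N)$ solve $\Lc u=0$ and $\wt\Lc^tv=0$. There is a solution of $\wt\Lc\wt u=0$ with $u-\wt u\in H_0^{2m}$, and so
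\begin{equation}\label{identity}
\int_\Omega v\cdot Wu\,dx=\int_\Omega v\cdot\wt\Lc(u-\wt u)\,dx=0.
\end{equation}
Let $\omega=e_1+\I e_2$. Apply Proposition \ref{cgo} to $(\Lc,\omega)$ and to $(\wt\Lc^t,-\omega)$, multiply \eqref{identity} by $h^d$ and let $h\to0$. For $a,b\in C^\infty(\overline\Omega;\Cb^N)$ this gives
\begin{equation}\label{limit}
\int_\Omega b\cdot W^\omega a\,dx=0\qquad\text{whenever}\quad\Lc^\omega a=0,\quad(\wt\Lc^\omega)^tb=0.
\end{equation}

Write
\[
\Lc^\omega=T^m+\sum_{j<m}c_jT^j,\qquad\wt\Lc^\omega=T^m+\sum_{j<m}\wt c_jT^j,\qquad W^\omega=\sum_{j<m}w_jT^j.
\]
The $c_j,\wt c_j$ are homogeneous polynomials of degree $m-j$ in $\omega$, and we extend their coefficients to $C_c^\infty(\R^n)$. The $w_j$ are homogeneous of degree $d-j$, and vanish if $j>d$. We use matrices with $N\times N$ blocks indexed by $0\le i,j\le m-1$. Define $\Ac$ and $\Wc$ by
\[
\Ac_{i,i+1}=I\quad(i<m-1),\qquad\Ac_{m-1,j}=-c_j,\qquad\Wc_{m-1,j}=1_\Omega w_j,
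\]
all other blocks being zero, and define $\wt\Ac$ from $\wt c_j$ in the same way. Fix $R$ with $\overline\Omega\subset\{|x|<R\}$.

\begin{lemma}\label{Blemma}
For each $\omega\in\Nc$ there is a unique $B(\omega)\in L^2(\R^n)$, supported in $\{|x|\le2R\}$, such that
\begin{equation}\label{Beq}
\Dc_\omega B:=TB-\wt\Ac B+B\Ac=\Wc.
\end{equation}
For $\kappa\in\Cb\setminus\{0\}$ one has $B_{ij}(\kappa\omega)=\kappa^{d-m+i-j}B_{ij}(\omega)$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{apriori}. With $\Gamma=\operatorname{diag}(I,\kappa I,\dots,\kappa^{m-1}I)$ we have $\Ac(\kappa\omega)=\kappa\Gamma\Ac(\omega)\Gamma^{-1}$, likewise for $\wt\Ac$, and $\Wc(\kappa\omega)=\kappa^{d-m+1}\Gamma\Wc(\omega)\Gamma^{-1}$. So if $B$ is a solution for $\omega$, then $\kappa^{d-m}\Gamma B\Gamma^{-1}$ is a solution for $\kappa\omega$. It remains to prove existence for $\omega=e_1+\I e_2$.

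If a column $\mathbf a$ with blocks $a_j$ solves $T\mathbf a=\Ac\mathbf a$, then $a_j=T^ja_0$ and $\Lc^\omega a_0=0$. If a row $\mathbf b$ with blocks $b_j$ solves $T\mathbf b=-\mathbf b\wt\Ac$, then $Tb_j+b_{j-1}=b_{m-1}\wt c_j$, with $b_{-1}=0$. Applying $(-T)^j$ and summing over $j$ gives $(\wt\Lc^\omega)^tb_{m-1}^t=0$. Thus $\int\mathbf b\,\Wc\mathbf a\,dx=0$ by \eqref{limit}.

Take invertible solutions of $T\Phi=\Ac\Phi$ and $T\wt\Phi=\wt\Ac\wt\Phi$ on $\{|x|<3R\}$. Let $\mathbf b$ be a row of $\wt\Phi^{-1}$, and let $\mathbf a$ be a column of $z^k\eta(x'')\Phi$ with $k\ge0$ and $\eta$ smooth. We find that, for almost every $x''$, the bounded compactly supported function $\wt\Phi^{-1}\Wc\Phi$ integrates to zero against every $z^k$. Its Cauchy transform in $z$ therefore vanishes for $|z|>R$. This gives a bounded $H$, supported in $\{|z|\le R,\ |x''|\le R\}$, with $TH=\wt\Phi^{-1}\Wc\Phi$. Then $B=\wt\Phi H\Phi^{-1}$ solves \eqref{Beq}.
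\end{proof}

\subsection{Coefficient determination}
\begin{proof}[Proof of Theorem \ref{uniq}]
Let $e_1,e_2$ be any orthonormal pair. Since $n\ge3$, we can complete it to an orthonormal triple. Put
\[
\omega(\zeta)=(1-\zeta^2)e_1+\I(1+\zeta^2)e_2+2\zeta e_3\in\Nc,\qquad\zeta\in\Cb,
\]
and write $B_\zeta,\Dc_\zeta,\Wc_\zeta$ for the objects belonging to $\omega(\zeta)$. The last two are polynomials in $\zeta$, and $B_\zeta$ is locally bounded in $L^2$ by Lemma \ref{apriori}(i). We have
\[
\Dc_{\zeta_0}(B_\zeta-B_{\zeta_0})=\Wc_\zeta-\Wc_{\zeta_0}-(\Dc_\zeta-\Dc_{\zeta_0})B_\zeta.
\]
Lemma \ref{apriori}(ii) shows first that $B_\zeta\to B_{\zeta_0}$ in $H^{-1}$ as $\zeta\to\zeta_0$. The right side divided by $\zeta-\zeta_0$ then converges in $H^{-2}$, and by the same lemma so does the difference quotient of $B_\zeta$. Thus $B_\zeta$ is an entire function with values in $H^{-2}$.

As $\zeta\to\infty$ we have $\zeta^{-2}\omega(\zeta)\to-e_1+\I e_2\in\Nc$. By homogeneity and Lemma \ref{apriori}(i), the block $(B_\zeta)_{0j}$ is $O(|\zeta|^{2(d-m-j)})$ in $L^2$. Liouville's theorem shows that it vanishes unless $j=0$ and $d=m$.

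Now take $\zeta=0$ and put $\beta=B_{00}$. For $i<m-1$, the block $(i,j)$ of \eqref{Beq} reads
\[
B_{i+1,j}=TB_{ij}+B_{i,j-1}-B_{i,m-1}c_j,\qquad B_{i,-1}=0.
\]
By induction on $i$ we get $B_{ij}=\binom ijT^{i-j}\beta$ for $j\le i$, and $B_{ij}=0$ for $j>i$. The last diagonal block of \eqref{Beq} becomes
\[
mT\beta+\wt c_{m-1}\beta-\beta c_{m-1}=1_\Omega w_{m-1}.
\]
If $d<m$, we already know that $\beta=0$. If $d=m$, then $w_{m-1}$ comes from a term of order $2m-1$ in $W$. It vanishes by hypothesis, and $\beta=0$ by Lemma \ref{apriori}. In both cases $B=0$, and hence $\Wc=0$.

So in the expansion \eqref{expansion} of $W$, every $a_{lj}(x,\cdot)$ with $l+j=d$ vanishes on $\Nc$. Such a polynomial is divisible by $\omega\cdot\omega$, and being harmonic it is zero. This contradicts the definition of $d$.
\end{proof}

\section{Non-uniqueness without the Levi condition}\label{counter}

Fix $n,m,J$ as in Theorem \ref{nonuniq}. After a translation and a dilation, $U$ is the unit ball.

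\subsection{Radial operators and their symbols}
Let $t=\log|x|$ and
\[
E=x\cdot\nabla=\PD_t,\qquad\Pi=|x|^2\Delta=\PD_t^2+(n-2)\PD_t+\Delta_{\mathbb S^{n-1}}.
\]
These operators commute, and we represent them by indeterminates $\sigma$ and $p$. For a finite sum $b=\sum b_{ij}(t)\sigma^ip^j$ with smooth real coefficients, put $b[u]=\sum b_{ij}(t)E^i\Pi^ju$. By the product rule,
\begin{equation}\label{calculus}
E(b[u])=\big((\sigma+\PD_t)b\big)[u],\qquad\Pi(b[u])=\big(\ell(\PD_t)b\big)[u],\qquad\ell(\xi)=p+\xi(2\sigma+\xi+n-2).
\end{equation}
Induction gives $|x|^{2j}\Delta^j=\prod_{i=0}^{j-1}e^{2it}\Pi e^{-2it}$, so this operator acts on $b$ as $\prod_{i=0}^{j-1}\ell(\PD_t-2i)$. Define
\begin{equation}\label{Pdef}
\Pc(\xi)=\prod_{i=0}^{m-1}\ell(\xi-2i),\qquad P=\Pc(0)=\prod_{i=0}^{m-1}(p-p_i),\qquad p_i=2i(2\sigma+n-2-2i).
\end{equation}
Then $P[u]=|x|^{2m}\Delta^mu$. Hence, if $\Delta^mu=0$, the function $b[u]$ depends only on the class of $b(t)$ in
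\[
\Rc=\R[\sigma,p]/(P).
\]
The polynomial $P$ is monic of degree $m$ in $p$ and has total degree $m$. So each class has a unique representative of degree less than $m$ in $p$, and reduction to this representative does not increase the total degree.

From now on a \emph{symbol} on an interval $I$ is a sum $b$ as above, taken modulo $P$. We denote by $\deg b$ the total degree of its reduced representative. We denote by $\|b\|_s$ the largest $C^s(I)$ norm of a coefficient of that representative, and we use the same notation for finite families of symbols or functions.

Let $\Kc$ be the finite set of operators on symbols that consists of
\[
(\sigma+\PD_t)^i\ell(\PD_t)^j\quad(i+2j\le m)\qquad\text{and}\qquad K_\sharp=(\sigma+\PD_t)^{m-J+1}\prod_{i=0}^{J-1}\ell(\PD_t-2i).
\]
To $K\in\Kc$ corresponds a differential operator $\wh K$ with $\wh K(b[u])=(Kb)[u]$ for polyharmonic $u$. It is either $E^i\Pi^j$, of order at most $m$, or $E^{m-J+1}\circ|x|^{2J}\Delta^J$. Both types are allowed in Theorem \ref{nonuniq}.

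\begin{definition}
A \emph{layer} on a compact interval $I$ is a triple $(b,q,w)$ satisfying
\begin{equation}\label{layer}
\Pc(\PD_t)b=\sum_{K\in\Kc}q_K(t)\,Kb+w(t).
\end{equation}
Here $b$ is a column of $34$ symbols, each $q_K$ is a real $34\times34$ matrix function, and $w$ is an $\R^{34}$-valued function. The $q_K$ and $w$ are smooth, do not depend on $\sigma,p$, and vanish near the endpoints of $I$. The layer goes \emph{from $b^-$ to $b^+$} if $b=b^-$ near the left endpoint and $b=b^+$ near the right endpoint.
\end{definition}

The following proposition is proved in Section \ref{layers}.

\begin{proposition}\label{halving}
There is $b^\circ\in\Rc^{34}$, independent of $t$, with the following property. For every integer $s\ge0$ there is $M_s\ge1$ such that each compact interval $I\subset[-1,0]$ of length $0<|I|\le1/M_s$ carries a layer from $b^\circ$ to $b^\circ/2$ with $w\not\equiv0$ and
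\[
\|q\|_s\le|I|,\qquad\|w\|_s+\|b\|_s\le|I|^{-M_s},\qquad\deg b\le M_s.
\]
\end{proposition}

Equation \eqref{layer} is linear in $(b,w)$. For this reason only $q$ has to be small: the large size of $w$ will be overcome by the repeated factors $1/2$.

\subsection{Gluing the layers}
\begin{proof}[Proof of Theorem \ref{nonuniq}]
Let $I_k=[-1/k,-1/(k+1)]$. Choose integers $s_k\to\infty$ and $k_0\ge2$ such that $M_{s_k}\le\sqrt k$ for $k\ge k_0$. For these $k$, take the layer on $I_k$ given by Proposition \ref{halving} with $s=s_k$, and multiply its $b$ and $w$ by $2^{k_0-k}$. For $t\le-1/k_0$ put $b=b^\circ$, $q=0$ and $w=0$; this solves \eqref{layer} because $\Pc(0)=0$ in $\Rc$. The pieces fit together smoothly and solve \eqref{layer} on $(-\infty,0)$. On $I_k$,
\begin{equation}\label{decay}
\|q\|_{s_k}\le k^{-2},\qquad\|w\|_{s_k}+\|b\|_{s_k}\le2^{k_0-k}(k+1)^{2\sqrt k},\qquad\deg b\le\sqrt k.
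\end{equation}
So all derivatives of $q$ and $w$ tend to zero as $t\to0$, and their extensions by zero to $t\ge0$ are smooth. Define
\[
Q'=-|x|^{-2m}\sum_{K\in\Kc}q_K(\log|x|)\,\wh K,\qquad V'=|x|^{-2m}w(\log|x|)\not\equiv0.
\]
Their coefficients are smooth and real, are supported in $\overline U$, and vanish near the origin.

Let $u$ be a scalar function with $\Delta^mu=0$ in $\Omega$. The function $b[u]$ is smooth in $U$. Indeed, near the origin it equals $b^\circ[u]$, and $E,\Pi$ have polynomial coefficients. Since $u$ is real analytic, it has a bounded holomorphic extension to a complex neighbourhood of $\overline U$. Cauchy's estimate, applied once for each derivative on a chain of nested neighbourhoods, gives
\[
\sup_{\overline U}|\PD^\alpha E^i\Pi^ju|\le(C_u\,r)^{r},\qquad r=|\alpha|+i+2j+1.
\]
Fix $\alpha$. By this bound and \eqref{decay}, for all large $k$,
\[
|\PD^\alpha b[u](x)|\le C\,2^{-k}e^{C\sqrt k\log k}\qquad\text{when }\log|x|\in I_k,
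\]
with $C$ independent of $k$. The right side tends to zero. Thus $b[u]$, extended by zero outside $U$, belongs to $C_c^\infty(\Omega;\Cb^{34})$. By \eqref{calculus} and \eqref{layer},
\begin{equation}\label{intertwine}
(\Delta^m+Q')\,b[u]=V'u\qquad\text{in }\Omega.
\end{equation}
This holds at first for $|x|\ne0,1$, and then everywhere by continuity.

For $N=35$ write the unknown as $(u',u)$, with $u'$ taking values in $\Cb^{34}$ and $u$ scalar, and put
\[
Q=\begin{pmatrix}Q'&0\\0&0\end{pmatrix},\qquad V=\begin{pmatrix}0&V'\\0&0\end{pmatrix}.
\]
By \eqref{intertwine}, the map $(u',u)\mapsto(u'-\lambda b[u],u)$ is a bijection from the $H^{2m}$ solutions of $\Delta^m+Q$ onto those of $\Delta^m+Q+\lambda V$. It changes nothing outside $U$, so it preserves Cauchy data. For $N>35$ we add uncoupled copies of $\Delta^m$. Finally, \eqref{decay} shows that $q\to0$ in $C^\infty$ as $k_0\to\infty$, and $V$ may be multiplied by any nonzero real constant.
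\end{proof}

\section{Construction of a layer}\label{layers}

Let $\Hc$ be the span of the monomials $\sigma^ip^j$ with $i<2m$ and $j<m$. There are monomials $v_1,\dots,v_{16}\in\Hc$, not necessarily distinct, such that
\begin{equation}\label{cover}
\Hc\subset\operatorname{span}\{\sigma^ip^jv_\mu:i+2j\le m,\ 1\le\mu\le16\}.
\end{equation}
Indeed, take those of the monomials $\sigma^{a\lceil m/2\rceil}p^{a'\lceil m/4\rceil}$, $0\le a,a'\le3$, that lie in $\Hc$. Each monomial of $\Hc$ is one of these times $\sigma^ip^j$ with $i<\lceil m/2\rceil$ and $j<\lceil m/4\rceil$, and then $i+2j\le m-1$. On symbols independent of $t$, multiplication by $\sigma^ip^j$ with $i+2j\le m$ is the action of an element of $\Kc$.

We divide the $34$ components of $b$ as
\[
b=(X,Y,Z)=(X_1,\dots,X_{16},\,Y_1,\dots,Y_{16},\,Z_0,Z_1),
\]
and we put $v=(v_1,\dots,v_{16})$ and $b^\circ=(v,0,0)$. The layer will consist of three steps,
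\begin{equation}\label{steps}
(v,0,0)\longrightarrow(v,\delta gv,0)\longrightarrow(v/2,\delta gv,0)\longrightarrow(v/2,0,0),
\end{equation}
where $g\in\R[\sigma]$ has high degree and $\delta$ is small. In this section constants may depend on $n,m,J,s$ and $g$, but not on $I,\ve$ or $h$.

\subsection{Raising the degree}
For $0\le j\le m-1$ put
\[
\pi_j=\prod_{i\ne j}(p-p_i),\qquad d_j(\sigma)=\prod_{i\ne j}(p_j-p_i),
\]
where $0\le i\le m-1$. The polynomial $d_j$ has degree exactly $m-1$. In $\Rc$ we have $p\,\pi_j=p_j\pi_j$, and Lagrange interpolation in $p$ gives $\sum_j\pi_j/d_j=1$. So if $g\in\R[\sigma]$ has degree $D$ and is divisible by $d_0\cdots d_{m-1}$, then
\begin{equation}\label{lagrange}
gv_\mu=\sum_{j=0}^{m-1}F_{\mu j}(\sigma)\pi_j\quad\text{in }\Rc,\qquad F_{\mu j}=\frac g{d_j}\,v_\mu(\sigma,p_j),\qquad\deg F_{\mu j}\le D+2m-1.
\end{equation}
The next lemma provides the first and last steps in \eqref{steps}. It is the only place where $K_\sharp$ is used.

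\begin{lemma}\label{raise}
Let $g$ be as above, let $\alpha\in\{1,\frac12\}$ and $0<\ve\le1$, and put $\delta=\ve^{D+2m+1}$. Each compact interval $I\subset[-1,0]$ of positive length carries a layer from $(\alpha v,0,0)$ to $(\alpha v,\delta gv,0)$, and a layer in the opposite direction, with
\[
w=0,\qquad\|q\|_s\le C\ve|I|^{-2m-s},\qquad\|b\|_s\le C|I|^{-s},\qquad\deg b\le C.
\]
\end{lemma}

\begin{proof}
Call a symbol \emph{free} if $\Pc(\PD_t)$ annihilates it. Symbols independent of $t$ are free. The layer will be a succession of a bounded number of \emph{moves}, performed on subintervals of equal length. A move starts from a column of free symbols and adds $\chi(t)e$ to one component. Here $e$ is free, and $\chi$ is a rescaled copy of a fixed smooth function, equal to $0$ near the left end of the subinterval and to $1$ near the right end. To satisfy \eqref{layer}, we must express $\Pc(\PD_t)(\chi e)$ through operators $K\in\Kc$ applied to the other components.

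Fix $j$ and put $\tau=2(m-1-j)$ and $\psi=e^{\tau t}\pi_j$. We have
\begin{equation}\label{online}
\ell(\xi)\pi_j=(\xi+2j)(2\sigma+\xi-2j+n-2)\,\pi_j\quad\text{in }\Rc.
\end{equation}
For $\xi=\tau-2i$ the first factor is $2(m-1-i)$. It vanishes for $i=m-1$, so $\psi$ is free. It is nonzero for $i<J$, so $K_\sharp$ multiplies $f(\sigma)\psi$ by a polynomial in $\sigma$ of degree exactly $m+1$, the same for every $f\in\R[\sigma]$. The operators $(\sigma+\PD_t)^i$, $0\le i\le m$, multiply $f\psi$ by $(\sigma+\tau)^i$. Hence, on symbols $f\psi$, multiplication by any polynomial in $\sigma$ of degree at most $m+1$ is a linear combination of elements of $\Kc$, with coefficients independent of $f$.

For $\Psi\in\{\psi,\pi_j\}$, formula \eqref{online} gives
\[
\Pc(\PD_t)(\chi\Psi)=c(t,\sigma)\psi,\qquad\deg_\sigma c\le m,\qquad\|c\|_s\le C|I|^{-2m-s}.
\]
Since $\Psi$ is free, $c$ vanishes wherever $\chi$ is locally constant. Therefore, for $\gamma\in\R$, the following moves can be made with $w=0$ and $\|q\|_s\le C|\gamma||I|^{-2m-s}$.
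\begin{enumerate}
\item[(A)] If $X=\alpha v$, add $\gamma\psi$ to $Z_0$. This is possible by \eqref{cover}, because $c\psi$ takes values in $\Hc$.
\item[(B)] If $Z_0$ or $Z_1$ equals $f(\sigma)\psi$, add $\gamma\sigma^if\Psi$ to any other component, where $i\in\{0,1\}$ and $\Psi\in\{\psi,\pi_j\}$. This is possible because $\deg_\sigma(\sigma^ic)\le m+1$.
\end{enumerate}

Define polynomials by $\phi_{-1}=0$, $\phi_0=1$ and $\phi_{i+1}(y)=\phi_{i-1}(y)+y\phi_i(y)$. For $i\ge0$, $\phi_i$ is monic of degree $i$. Put $f_i(\sigma)=\ve\phi_i(\ve\sigma)$ and $D'=D+2m-1$. Move (A) with $\gamma=\ve$ puts $f_0\psi$ in $Z_0$. Since $f_{i+1}=f_{i-1}+\ve\sigma f_i$, moves (B) with $\gamma=\ve$ then produce $f_1\psi,f_2\psi,\dots,f_{D'}\psi$, alternately in $Z_1$ and $Z_0$.

As a polynomial in $\ve\sigma$, the polynomial $\ve^{D'}F_{\mu j}$ has bounded coefficients. Since $\delta=\ve^{D'+2}$, it follows that
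\[
\delta F_{\mu j}=\sum_{i=0}^{D'}\gamma_{\mu i}f_i,\qquad\gamma_{\mu i}=O(\ve).
\]
Each time a symbol $f_i\psi$ has been produced, we use (B) to add $\gamma_{\mu i}f_i\pi_j$ to $Y_\mu$, for every $\mu$. At the end we return $Z$ to zero by repeating the moves on $Z$ in reverse order and with opposite signs. The net effect is to add $\delta F_{\mu j}\pi_j$ to each $Y_\mu$.

Doing this for $j=0,\dots,m-1$ adds $\delta gv$ to $Y$, by \eqref{lagrange}. Changing the signs of the $\gamma_{\mu i}$ subtracts it instead. The number of moves is independent of $\ve$ and $I$, and each has $\gamma=O(\ve)$. The estimates follow.
\end{proof}

\subsection{A controllability lemma}
The middle step of \eqref{steps} is carried out modulo $g$. We begin with the algebraic fact on which it depends.

\begin{lemma}\label{span}
Let $\Af_0=\R[\sigma,p]/(\sigma^D,p^m)$ and $\ell_0(\xi)=\xi^2+2\sigma\xi+p$. The elements $\sigma^i\ell_0(\xi)^{-m}$, with $0\le i<m$ and $\xi\in\R\setminus\{0\}$, span $\Af_0$.
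\end{lemma}

\begin{proof}
Since $\sigma$ and $p$ are nilpotent, $\ell_0(\xi)$ is invertible for $\xi\ne0$. For an integer $a\ge1$ the binomial series gives a finite sum
\[
\ell_0(\xi)^{-a}=\sum_{k\ge0}C^a_k\,\xi^{-2a-k},\qquad C^a_k=\sum_{j=0}^{j_k}\frac{(-1)^{k-j}(a)_{k-j}}{j!\,(k-2j)!}(2\sigma)^{k-2j}p^j,
\]
where $j_k=\min(m-1,[k/2])$ and $(a)_i=a(a+1)\cdots(a+i-1)$. The values of $\ell_0^{-a}$ span the same space $S_a$ as its coefficients $C^a_k$. From $\PD_\xi\ell_0^{-a}=-2a(\sigma+\xi)\ell_0^{-a-1}$ we get $S_a\subset S_{a+1}+\sigma S_{a+1}$. So the span in the statement contains $S_1+\dots+S_m$.

Fix $k$. We have $(a)_{k-j}=(a)_{k-j_k}\,(a+k-j_k)_{j_k-j}$. The first factor is positive and independent of $j$. The second is a monic polynomial in $a$ of degree $j_k-j\le m-1$. Hence the matrix with entries $(a)_{k-j}$, for $1\le a\le m$ and $0\le j\le j_k$, has rank $j_k+1$. Every monomial $\sigma^{k-2j}p^j$ with $j\le j_k$ is therefore a linear combination of $C^1_k,\dots,C^m_k$.
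\end{proof}

\begin{lemma}\label{control}
Let $g\in\R[\sigma]$ be monic of degree $D\ge2m$, and let $t_0\in\R$. For all sufficiently small $h>0$ there are, on $[t_0-h,t_0+h]$, symbols $\beta,\beta_\mu$, real functions $w_0,c_{\mu i}$ and $\Hc$-valued symbols $\rho,\rho_\mu$ such that
\begin{align}
\Pc(\PD_t)\beta&=w_0+h^Dg\rho,\label{wave1}\\
\Pc(\PD_t)\beta_\mu&=\sum_{i=0}^{m-1}c_{\mu i}(t)(\sigma+\PD_t)^i\beta+h^Dg\rho_\mu,\qquad1\le\mu\le16.\label{wave2}
\end{align}
All of them vanish near both endpoints, except that $\beta_\mu=v_\mu$ near the right endpoint. Moreover $w_0\not\equiv0$, the symbols $\beta,\beta_\mu$ have degree at most $D+m$, and the norms $\|\cdot\|_s$ of all these symbols and functions are at most $Ch^{-6m-s}$. The constant and the admissible range of $h$ do not depend on $t_0$.
\end{lemma}

It is essential that the exponent $6m+s$ does not depend on $D$.

\begin{proof}
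\emph{Step 1: rescaling.} Put $t=t_0+hy$, $\bar\sigma=h\sigma$ and $\bar p=h^2p$. Then $h^{2m}\Pc(\PD_t)=\Pc_h(\PD_y)$ and $h^Dg(\sigma)=g_h(\bar\sigma)$, where
\[
\Pc_h(\xi)=\prod_{i=0}^{m-1}\Big(\bar p+(\xi-2ih)\big(2\bar\sigma+\xi+(n-2-2i)h\big)\Big),\qquad g_h(\bar\sigma)=h^Dg(\bar\sigma/h).
\]
Both are polynomials in $h$. At $h=0$ they are $\ell_0(\xi)^m$ and $\bar\sigma^D$, with $\ell_0$ written in the variables $\bar\sigma,\bar p$. Let $P_h=\Pc_h(0)$ and
\[
\Af_h=\R[\bar\sigma,\bar p]/(P_h,g_h).
\]
For every $h$, including $h=0$, this algebra has the basis $\bar\sigma^i\bar p^j$ with $i<D$ and $j<m$. We use this basis to identify all the $\Af_h$ with one vector space $\Af$. Multiplication by $\Pc_h(\xi)$ and by $\bar\sigma$ are then matrices $M_h(\xi)$ and $\Sigma_h$ that depend polynomially on $h$. As a polynomial in $\xi$, $M_h(\xi)$ has leading term $\xi^{2m}I$, and $M_h(0)=0$.

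\emph{Step 2: the first equation in $\Af_h$.} Choose a real $\theta\in C_c^\infty((-1,1))$ that is a sum of infinitely many nonzero bump functions, supported in the interiors of disjoint closed intervals. This function solves no nontrivial homogeneous linear differential equation with entire coefficients. Indeed, the leading coefficient of such an equation would have no zero on one of the intervals, and uniqueness for the initial value problem would force the bump there to vanish.

Let $\mathbf 1\in\Af$ be the unit, let $\adj$ denote the adjugate matrix, and put
\[
\bar\beta=(\adj M_h)(\PD_y)\,\theta\mathbf 1,\qquad\bar w=(\det M_h)(\PD_y)\,\theta.
\]
Both are compactly supported in $(-1,1)$, and
\begin{equation}\label{ode1}
M_h(\PD_y)\bar\beta=\bar w\,\mathbf 1.
\end{equation}
Since $\det M_h$ is a monic polynomial in $\xi$, we have $\bar w\not\equiv0$.

\emph{Step 3: the second equation in $\Af_h$.} For $\bar c\in C_c^\infty((-1,1);\R^m)$ let $\gamma$ solve
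\begin{equation}\label{ode2}
M_h(\PD_y)\gamma=\sum_{i=0}^{m-1}\bar c_i(y)(\Sigma_h+\PD_y)^i\bar\beta,\qquad\gamma=0\text{ near }y=-1,
\end{equation}
and let $\mathcal E_h\bar c=(\gamma(1),\gamma'(1),\dots,\gamma^{(2m-1)}(1))\in\Af^{2m}$. We claim that $\mathcal E_0$ is onto.

Let $\eta$ be an $\Af^*$-valued solution of $M_0(-\PD_y)^t\eta=0$. Integration by parts expresses $\int_{-1}^1\langle\eta,M_0(\PD_y)\gamma\rangle\,dy$ as a bilinear form in the Cauchy data of $\eta$ and $\gamma$ at $y=1$. This form is nondegenerate, because the leading coefficient of $M_0$ is the identity. So if $\mathcal E_0$ is not onto, there is such an $\eta\not\equiv0$ for which the integral vanishes for all $\bar c$. That is,
\[
\big\langle\eta(y),(\Sigma_0+\PD_y)^i(\adj M_0)(\PD_y)\,\theta(y)\mathbf 1\big\rangle=0,\qquad|y|<1,\quad0\le i<m.
\]
For each $i$ this is a linear differential equation for $\theta$. Its coefficients are entire, since $\eta$ is, and so they all vanish. This means that $\eta(y)$ annihilates $(\bar\sigma+\xi)^i(\adj M_0)(\xi)\mathbf 1$ for all $y$ and $\xi$. For $\xi\ne0$, the element $(\adj M_0)(\xi)\mathbf 1$ is a nonzero multiple of $\ell_0(\xi)^{-m}$. Thus $\eta(y)$ annihilates $\bar\sigma^i\ell_0(\xi)^{-m}$ for $0\le i<m$, and $\eta\equiv0$ by Lemma \ref{span}. This proves the claim.

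Choose a finite dimensional space of functions $\bar c$ that $\mathcal E_0$ maps isomorphically onto $\Af^{2m}$. By continuity in $h$, the same holds for $\mathcal E_h$ when $h$ is small, with a uniformly bounded inverse. Let $\bar v_\mu=v_\mu(\bar\sigma,\bar p)$, which is one of the basis vectors of $\Af$ because $D\ge2m$. Take $\bar c_\mu$ in the chosen space with $\mathcal E_h\bar c_\mu=(\bar v_\mu,0,\dots,0)$. Since $M_h(0)=0$, the corresponding solution $\gamma_\mu$ equals $\bar v_\mu$ near $y=1$. The functions $\bar\beta,\bar w,\bar c_\mu,\gamma_\mu$ are bounded in every $C^k([-1,1])$, uniformly in $h$.

\emph{Step 4: return to $\Rc$.} Regard $\bar\beta$ and $\gamma_\mu$ as polynomials in $\bar\sigma,\bar p$ by means of the basis. Their total degree is at most $D+m-2$. By \eqref{ode1} and \eqref{ode2}, the polynomials
\[
\Pc_h(\PD_y)\bar\beta-\bar w,\qquad\Pc_h(\PD_y)\gamma_\mu-\sum_{i=0}^{m-1}\bar c_{\mu i}(\bar\sigma+\PD_y)^i\bar\beta
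\]
lie in the ideal $(P_h,g_h)$. Their total degree is at most $D+2m-2$, and reduction modulo $P_h$ does not increase it. The reduced polynomials are divisible by $g_h$, because $\R[\bar\sigma,\bar p]/(P_h)$ is a free $\R[\bar\sigma]$-module with basis $1,\bar p,\dots,\bar p^{m-1}$. Call the quotients $\bar\rho$ and $\bar\rho_\mu$. They have degree less than $m$ in $\bar p$ and total degree at most $2m-2$, so they take values in $\Hc$. They vanish near $y=\pm1$. They are bounded in every $C^k$, since both divisions are by monic polynomials with bounded coefficients.

We have $\bar v_\mu=h^{k_\mu}v_\mu$ with $0\le k_\mu\le4m$. Equations \eqref{wave1} and \eqref{wave2} now hold with
\begin{gather*}
\beta=\bar\beta,\qquad w_0=h^{-2m}\bar w,\qquad\rho=h^{-2m}\bar\rho,\\
\beta_\mu=h^{-k_\mu}\gamma_\mu,\qquad c_{\mu i}=h^{i-2m-k_\mu}\bar c_{\mu i},\qquad\rho_\mu=h^{-2m-k_\mu}\bar\rho_\mu.
\end{gather*}
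Rewriting a polynomial in $\bar\sigma,\bar p$ in terms of $\sigma,p$ does not increase its coefficients, and each derivative in $t$ costs a factor $h^{-1}$. This gives the bounds.
\end{proof}

\subsection{Assembling the three steps}
\begin{proof}[Proof of Proposition \ref{halving}]
Given $s$, put $S=6m+s$. Fix $D\ge\max(m^2,4S+2m+4)$ and a monic $g\in\R[\sigma]$ of degree $D$ that is divisible by $d_0\cdots d_{m-1}$. For a short interval $I\subset[-1,0]$ put
\[
\ve=|I|^{2m+s+2},\qquad h=\ve^2,\qquad\delta=\ve^{D+2m+1}.
\]
Divide $I$ into three equal parts. On the outer parts, Lemma \ref{raise} gives the first and last steps of \eqref{steps}, with $\|q\|_s\le C|I|^2$.

On the middle part apply Lemma \ref{control}, with $t_0$ the midpoint of $I$. If $|I|$ is small, then $[t_0-h,t_0+h]$ lies inside this part. We extend the symbols and functions of the lemma by their constant values on either side, and define
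\[
X_\mu=v_\mu-\tfrac12\beta_\mu,\qquad Y=\delta gv,\qquad Z_0=h^{-S-1}\beta,\qquad Z_1=0.
\]
This goes from $(v,\delta gv,0)$ to $(v/2,\delta gv,0)$. The operator $\Pc(\PD_t)$ annihilates $Y$ and $Z_1$, and
\begin{align*}
\Pc(\PD_t)X_\mu&=-\frac{h^{S+1}}2\sum_{i=0}^{m-1}c_{\mu i}(\sigma+\PD_t)^iZ_0-\frac{h^D}{2\delta}\,\delta g\rho_\mu,\\
\Pc(\PD_t)Z_0&=h^{-S-1}w_0+\frac{h^{D-S-1}}\delta\,\delta g\rho.
\end{align*}
By \eqref{cover}, the symbols $\delta g\rho$ and $\delta g\rho_\mu$ are linear combinations of the symbols $KY_{\mu'}$, with $K\in\Kc$ and $1\le\mu'\le16$. The coefficients of these combinations vanish near the endpoints and are $O(h^{-S})$ in $C^s$. So we have a layer, in which the only nonzero component of $w$ is $h^{-S-1}w_0\not\equiv0$, and
\[
\|q\|_s\le C\big(h+h^{D-2S-1}\delta^{-1}\big)=C\big(\ve^2+\ve^{D-4S-2m-3}\big)\le C\ve.
\]

Altogether $\|q\|_s\le C|I|^2$ on $I$, which is at most $|I|$ when $|I|$ is small. The degree of $b$ is bounded independently of $I$, and $\|b\|_s+\|w\|_s$ is bounded by a constant times a fixed negative power of $|I|$. The proposition follows on taking $M_s$ large.
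\end{proof}

\begin{remark}
If \eqref{cover} holds with $r$ monomials in place of $16$, the same proof works for $N\ge2r+3$. For $m=1$ the single monomial $1$ is enough, so the second order counterexample needs only five equations.
\end{remark}

\end{document}
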